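\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Inverse Kazhdan-Lusztig monotonicity\\ from a linear resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof that the inverse Kazhdan-Lusztig polynomials of any Coxeter system, and their antispherical analogues, are monotone.
Along a Bruhat cover, the difference of the two polynomials counts summands in a linear resolution of a single bimodule.
The resolution is built directly from Soergel's conjecture and Hom formula, without $t$-structures or prior results on Rouquier complexes.
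\end{abstract}

\section{Introduction}

The inverse Kazhdan-Lusztig polynomials $h^{z,x}$ express the standard basis of a Hecke algebra in terms of the Kazhdan-Lusztig basis.
Elias and Williamson showed that their coefficients are non-negative \cite{EW14}, and Baine showed that these coefficients grow with $x$ \cite{Bai24}.
The purpose of this note is to give a simpler proof of Baine's theorem.
We write $p \preceq q$ if $q-p$ has non-negative coefficients.

\begin{thm}\label{thm:main}
Let $(W,S)$ be any Coxeter system. If $z \leq y \leq x$ in the Bruhat order, then
\[
v^{\ell(x)-\ell(y)}\, h^{z,y} \preceq h^{z,x}.
\]
If moreover $I \subseteq S$ and $x,y,z$ are minimal length representatives of cosets in $W_I\backslash W$, then the antispherical inverse Kazhdan-Lusztig polynomials satisfy
\[
v^{\ell(x)-\ell(y)}\, n^{z,y} \preceq n^{z,x}.
\]
\end{thm}

In \cite[Theorem 1]{Bai24} the power of $v$ appears on the other side.
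This is a misprint: for $z=y=\id$ and $x \in S$ it would say $1 \preceq v^2$.
The form above is the one established by the argument there.
In the classical normalisation $h^{z,x}=v^{\ell(x)-\ell(z)}Q_{z,x}(v^{-2})$ it reads $Q_{z,y} \preceq Q_{z,x}$.

For finite Weyl groups the inequality goes back to Irving \cite{Irv88}, and it reflects the inclusions between Verma modules.
Baine's proof, the only one we know for arbitrary $W$, carries this picture over to the heart of the perverse $t$-structure on the homotopy category of Soergel bimodules.
It constructs monomorphisms between Rouquier complexes (see also \cite[\S 8]{ARV20}) and shows that a monomorphism forces an inequality of multiplicities.
Besides Soergel's conjecture and Hom formula, it uses the braid relations and invertibility of Rouquier complexes \cite{Rou06}.
It also uses their linearity \cite[\S 6.5]{EW14}, a theorem that rests in turn on the work of Libedinsky and Williamson \cite{LW14}.

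We keep Soergel's conjecture and Hom formula, and dispense with the rest.
Instead of comparing two objects, we resolve one.
When $x$ covers $y$, there is an explicit extension $M$ of the two standard bimodules attached to $x$ and $y$.
An induction using a dimension count and Gaussian elimination gives $M$ a linear resolution $Q$ by Soergel bimodules, and then
\begin{equation}\label{eq:betti}
h^{z,x}-v\,h^{z,y}=\sum_{i \geq 0} \bigl(\text{multiplicity of } B_z(-i) \text{ in } Q_i\bigr)\, v^i .
\end{equation}
We do not even assume that $h^{z,x}$ has non-negative coefficients. This comes out as the case $y=z$ of the theorem.

Several ideas are borrowed.
The reduction to covers is in \cite{Bai24}, and $Q$ corresponds under duality to the cokernel of the monomorphism constructed there.
Proving linearity by separate upper and lower bounds on grading shifts is the strategy of \cite[\S 6]{EW14}.
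In particular, the cancellation in our Step 2 is the one behind the left $t$-exactness used in \cite{EW14,Bai24}.
Our resolutions are close to the $\nabla$-exact complexes of \cite{LW14}, and are analogous to the linear projective resolutions of Verma modules \cite{ADL03}.
Linearity theorems for other complexes appear in \cite{Gob17,GXZ26}.
Our contribution is to work with $M$ from the outset, and to obtain the required exactness from one dimension count.

Sections \ref{sec:hecke} and \ref{sec:soergel} collect what we need about Hecke algebras and Soergel bimodules.
Section \ref{sec:res} constructs the resolution and proves the first inequality.
Section \ref{sec:par} treats the antispherical case.

\section{Hecke algebras}\label{sec:hecke}

Our conventions are those of \cite{Soe97,Bai24}.
The \emph{Hecke algebra} $H$ has a $\Z[v,v^{-1}]$-basis $\{\delta_x \mid x \in W\}$, with $(\delta_s+v)(\delta_s-v^{-1})=0$ for $s \in S$, and $\delta_x\delta_y=\delta_{xy}$ when lengths add.
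The bar involution is the ring automorphism with $\overline{v}=v^{-1}$ and $\overline{\delta_s}=\delta_s^{-1}$.
The \emph{Kazhdan-Lusztig basis} element $b_x$ is the unique bar-invariant element of $\delta_x+\sum_{y<x}v\Z[v]\delta_y$. For instance, $b_s=\delta_s+v$.
The polynomials $h_{z,x}$ and $h^{z,x}$ are given by
\[
b_x=\sum_z h_{z,x}\,\delta_z, \qquad \delta_x=\sum_z(-1)^{\ell(x)-\ell(z)}h^{z,x}\,b_z .
\]
For $t \in S$ we have, by \cite[\S 2]{KL79},
\begin{equation}\label{eq:mult}
b_zb_t=(v+v^{-1})b_z \quad\text{if } zt<z, \qquad\quad b_zb_t \in \sum_a \Z\, b_a \quad\text{if } zt>z,
\end{equation}
and likewise for $b_tb_z$.

The ring automorphism $v \mapsto -v$, $\delta_s \mapsto -\delta_s$ commutes with the bar involution, so it sends $b_z$ to $(-1)^{\ell(z)}b_z$.
Applying it to the definition of $h^{z,x}$ absorbs the signs:
\begin{equation}\label{eq:sign}
\delta_x=\sum_z h^{z,x}(-v)\,b_z .
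\end{equation}
Finally, let $(-,-)$ be the $\Z[v,v^{-1}]$-bilinear form on $H$ for which the $\delta_x$ are orthonormal.

\section{Soergel bimodules}\label{sec:soergel}

This section lists the facts about Soergel bimodules on which the proof depends.
The polynomials $h^{z,x}$ can be computed in any standard parabolic subgroup containing $x$, so here and in section \ref{sec:res} we may take $S$ to be finite.

\subsection{Preliminaries}

Let $R$ be the ring of polynomial functions on the real reflection faithful representation of \cite[\S 3.1]{EW14}, with linear functions in degree $2$.
A \emph{bimodule} is a graded $R$-bimodule, and morphisms have degree $0$.
We write $MN$ for $M \otimes_R N$, define the shift by $M(1)^i=M^{i+1}$, and set $\Hom^\bullet(M,N)=\bigoplus_j\Hom(M,N(j))$.
For a graded vector space $V$ put $\gdim V=\sum_i (\dim V^i)v^i$, and let $r=\gdim R \in 1+v\Z[[v]]$.

For $x \in W$, let $\nabla_x$ be $R(\ell(x))$ with the right action twisted by $x$.
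Thus $\nabla_x\nabla_y \cong \nabla_{xy}$ when lengths add.
For $s \in S$, with root $\alpha_s$, let $B_s=R\otimes_{R^s}R(1)$.
The maps $\eta_s\colon 1 \mapsto \alpha_s\otimes 1+1\otimes\alpha_s$ and $f \otimes g \mapsto f\,s(g)$ form an exact sequence
\begin{equation}\label{eq:ses}
0 \longrightarrow R(-1) \xrightarrow{\ \eta_s\ } B_s \longrightarrow \nabla_s \longrightarrow 0 .
\end{equation}
It splits as a sequence of left modules and as a sequence of right modules, so it stays exact after tensoring on either side.

\subsection{The theorems of Soergel and Elias-Williamson}

\emph{Soergel bimodules} are the direct summands of finite sums of shifts of tensor products of the $B_s$.
We use the following published results.

\begin{itemize}
\item[(S1)] \emph{Soergel's conjecture} (\cite{Soe07}, \cite[Theorem 1.1]{EW14}).
Each Soergel bimodule is, uniquely up to isomorphism, a finite sum of indecomposable bimodules $B_z(-j)$ with $z \in W$ and $j \in \Z$.
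The rule $[B_z(-j)]=v^jb_z$ defines a ring isomorphism from the split Grothendieck ring to $H$.
(This is the character map of \cite{EW14} followed by the bar involution.)

\item[(S2)] \emph{The Hom formula} (\cite[Theorem 5.15]{Soe07}, combined with (S1)).
For $x,z \in W$ and any Soergel bimodule $B$,
\[
\gdim\Hom^\bullet(B_z,B)=r\cdot(b_z,[B]), \qquad \gdim\Hom^\bullet(B_z,\nabla_x)=r\cdot h_{x,z}.
\]

\item[(S3)] \emph{Adjunction} (\cite[\S 5]{Soe07}).
For $t \in S$ and bimodules $B,N$ there are natural isomorphisms $\Hom^\bullet(B,NB_t)\cong\Hom^\bullet(BB_t,N)$ and $\Hom^\bullet(B,B_tN)\cong\Hom^\bullet(B_tB,N)$.
\end{itemize}

We call $j$ the \emph{weight} of $B_z(-j)$.
The constant term of the polynomial $(b_z,b_a)$ is $1$ if $z=a$ and $0$ otherwise. Hence (S2) gives:
\begin{equation}\label{eq:schur}
\text{if } j \leq k, \text{ then every non-zero morphism } B_z(-j) \to B_a(-k) \text{ is an isomorphism.}
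\end{equation}

\begin{lem}\label{lem:wall}
Let $z \in W$ and $t \in S$.
If $zt>z$, then all indecomposable summands of $B_zB_t$ have weight $0$.
If $zt<z$, then $B_zB_t \cong B_z(1)\oplus B_z(-1)$, and the second component of $\id\otimes\eta_t\colon B_z(-1)\to B_zB_t$ is an isomorphism.
The same holds with left and right exchanged.
\end{lem}

\begin{proof}
The decompositions follow from \eqref{eq:mult} and (S1).
If the second component is not an isomorphism, it is zero by \eqref{eq:schur}.
Then $B_z(-1)$ is a summand of the cokernel $B_z\nabla_t$.
But $B_z\nabla_t$ is $B_z(1)$ with its right action twisted. It is therefore indecomposable, and its lowest degree differs from that of $B_z(-1)$, a contradiction.
\end{proof}

\section{Linear resolutions and monotonicity}\label{sec:res}

We now construct the resolution in \eqref{eq:betti}, and read off the first inequality from it.

\subsection{The resolution attached to a cover}

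A \emph{resolution} of a bimodule $M$ is a bounded complex $P=(\cdots\to P_1\to P_0)$ of Soergel bimodules, with a morphism $P_0\to M$, such that
\[
\cdots\longrightarrow\Hom^\bullet(B,P_1)\longrightarrow\Hom^\bullet(B,P_0)\longrightarrow\Hom^\bullet(B,M)\longrightarrow 0
\]
is exact for every Soergel bimodule $B$. It suffices to check this for the $B_z$.
The \emph{class} of $P$ is $[P]=\sum_i(-1)^i[P_i]$.
We call $P$ \emph{linear} if all indecomposable summands of $P_i$ have weight $i$.

We use Gaussian elimination in the following form \cite[Lemma 4.2]{BN07}.
Write the terms of a complex as direct sums, and suppose that an entry $X\to X'$ of the differential $P_{i+1}\to P_i$ is an isomorphism.
Then $P$ is isomorphic to the direct sum of $X\xrightarrow{\sim}X'$ and a complex obtained from $P$ by deleting $X$ and $X'$.
Among the remaining entries, only those of $P_{i+1}\to P_i$ may change.
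We call this \emph{cancelling} the entry. It turns a resolution of $M$ into another one of the same class.

\begin{prop}\label{prop:linear}
Let $u,w \in W$ and $s \in S$, and put $x=usw$ and $y=uw$.
Suppose that $\ell(y)=\ell(u)+\ell(w)$ and $\ell(x)=\ell(y)+1$.
Then $M=\nabla_uB_s\nabla_w$ has a linear resolution of class $\delta_x+v\delta_y$.
\end{prop}

\begin{proof}
We induct on $\ell(u)+\ell(w)$. If $u=w=\id$, then $M=B_s$ is its own resolution.
Otherwise we may assume $w \neq \id$, as the argument for $u\neq\id$ is its mirror image.
Choose $t \in S$ with $wt<w$.
The triple $(u,s,wt)$ again satisfies the hypotheses, and $xt<x$ and $yt<y$.
By induction, $M'=\nabla_uB_s\nabla_{wt}$ has a linear resolution $P$ of class $\delta_{xt}+v\delta_{yt}$.
Let $C$ be the mapping cone of $\id\otimes\eta_t\colon P(-1)\to PB_t$, so that
\[
C_i=P_iB_t\oplus P_{i-1}(-1), \qquad [C]=[P](b_t-v)=[P]\delta_t=\delta_x+v\delta_y .
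\]

\emph{Step 1: $C$ is a resolution of $M$.}
From \eqref{eq:ses}, applied to $t$ and to $s$, we get exact sequences
\[
0\to M'(-1)\to M'B_t\to M\to 0, \qquad\quad 0\to\nabla_y(-1)\to M\to\nabla_x\to 0 .
\]
The complex $P(-1)$ resolves $M'(-1)$, and $PB_t$ resolves $M'B_t$ by (S3).
Apply the left exact functor $\Hom^\bullet(B_z,-)$ to the first sequence.
The long exact sequence of the cone then shows that $\Hom^\bullet(B_z,C)$ has homology only in homological degree $0$.
It also shows that $C_0=P_0B_t\to M'B_t\to M$ embeds this homology in $\Hom^\bullet(B_z,M)$.
The graded dimension of the homology is thus the Euler characteristic, which by (S2) is
\[
r\cdot(b_z,[C])=r\cdot(h_{x,z}+v\,h_{y,z}).
\]
On the other hand, left exactness and (S2), applied to the second sequence, give
\begin{equation}\label{eq:bound}
\gdim\Hom^\bullet(B_z,M)\preceq r\cdot(h_{x,z}+v\,h_{y,z}).
\end{equation}
So the embedding is an isomorphism, as required.

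\emph{Step 2: removing the weights that are too large.}
Let $P_i'$ be the sum of the summands $B_z(-i)$ of $P_i$ with $zt<z$.
By Lemma \ref{lem:wall}, the summands of $C_i$ of weight greater than $i$ make up one copy of $P_i'(-1)$ inside $P_iB_t$.
By the same lemma, the entry of the differential from $P_i'(-1)\subseteq P_i(-1)\subseteq C_{i+1}$ to this copy is an isomorphism.
Cancel these entries for $i=0,1,2,\dots$ in turn; they involve distinct summands and lie in distinct differentials.
Then keep cancelling until no entry between indecomposable summands is an isomorphism.
The result is a resolution $Q$ of $M$, of class $[C]$, in which the summands of $Q_i$ have weight at most $i$.

\emph{Step 3: no weight is too small.}
Suppose that some $Q_i$ has an indecomposable summand $X$ of weight $j<i$, and take $i$ minimal.
We claim that the map leaving $Q_i$ vanishes on $X$.
For $i=0$ we have $\Hom(X,M)=0$, because the right-hand side of \eqref{eq:bound} has no negative powers of $v$.
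For $i>0$ the summands of $Q_{i-1}$ have weight $i-1\geq j$. No entry is an isomorphism, so the claim follows from \eqref{eq:schur}.

As $Q$ is a resolution, the inclusion $X\to Q_i$ therefore lifts to $Q_{i+1}$.
This writes $\id_X$ as a sum of composites $X\to Y\to X$, where $Y$ is an indecomposable summand of $Q_{i+1}$ and $Y\to X$ is an entry of the differential.
One of these composites is non-zero, hence invertible by \eqref{eq:schur}.
Since $Y$ is indecomposable, the entry $Y\to X$ is an isomorphism, contrary to the construction of $Q$.
Thus $Q$ is linear.
\end{proof}

\subsection{Monotonicity}

\begin{proof}[Proof of the first inequality in Theorem \ref{thm:main}]
Any $y\leq x$ are joined by a chain in which the length goes up by one at each step \cite[Theorem 2.2.6]{BB05}.
So we may assume $\ell(x)=\ell(y)+1$.
By the subword property \cite[Theorem 2.2.2]{BB05}, we then have $x=usw$ and $y=uw$ as in Proposition \ref{prop:linear}.
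Let $Q$ be the linear resolution it provides, and let $\beta_{z,i}$ be the multiplicity of $B_z(-i)$ in $Q_i$.
Compare coefficients of $b_z$ in $[Q]=\delta_x+v\delta_y$, using \eqref{eq:sign}:
\[
\sum_i\beta_{z,i}(-v)^i=h^{z,x}(-v)+v\,h^{z,y}(-v).
\]
Replacing $v$ by $-v$ gives \eqref{eq:betti}, and so $v\,h^{z,y}\preceq h^{z,x}$.
\end{proof}

\begin{rem}
Both kinds of cancellation occur already in type $A_2$, with $x=sts$ and $y=ts$.
Here $M=B_s\nabla_{ts}$ and $P=(B_s(-1)\to B_{st})$, and the cone is
\[
B_s(-2)\longrightarrow B_s(-2)\oplus B_s\oplus B_{st}(-1)\longrightarrow B_s\oplus B_{sts}.
\]
The copies of $B_s(-2)$ cancel by Lemma \ref{lem:wall}, and Step 3 forces the copies of $B_s$ to cancel.
This leaves $B_{st}(-1)\to B_{sts}$, in agreement with $\delta_{sts}+v\delta_{ts}=b_{sts}-v\,b_{st}$.
\end{rem}

\section{Parabolic Kazhdan-Lusztig polynomials}\label{sec:par}

As in \cite{Bai24}, the antispherical inequality reduces to the ordinary one.
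The reduction is a known identity \cite[\S 3]{Soe97}, whose short proof we include.

Fix $I\subseteq S$, and let ${}^IW$ be the set of minimal length representatives for $W_I\backslash W$.
Let $\sign$ be the rank one module over the Hecke algebra $H_I$ of $W_I$ on which each $\delta_s$, $s\in I$, acts by $-v$.
The \emph{antispherical module} $\sign\otimes_{H_I}H$ is free over $\Z[v,v^{-1}]$ on the elements $\delta^I_x=1\otimes\delta_x$ with $x\in{}^IW$, and it inherits a bar involution.
Its Kazhdan-Lusztig basis element $d_x$ is the unique bar-invariant element of $\delta^I_x+\sum_{y<x}v\Z[v]\delta^I_y$, see \cite{Deo87,Soe97}.
The polynomials $n^{z,x}$ are given by
\[
\delta^I_x=\sum_{z\in{}^IW}(-1)^{\ell(x)-\ell(z)}n^{z,x}\,d_z .
\]

\begin{proof}[Proof of the second inequality in Theorem \ref{thm:main}]
If $z\notin{}^IW$, choose $s\in I$ with $sz<z$.
Then $(v+v^{-1})(1\otimes b_z)=1\otimes b_sb_z=0$, so $1\otimes b_z=0$.
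If $z\in{}^IW$, then $1\otimes b_z$ is bar-invariant.
It lies in $\delta^I_z+\sum_{c<z}v\Z[v]\delta^I_c$, because $1\otimes\delta_{ac}=(-v)^{\ell(a)}\delta^I_c$ for $a\in W_I$ and $c\in{}^IW$.
Hence $1\otimes b_z=d_z$.
Applying $1\otimes(-)$ to the definition of $h^{z,x}$ now gives $n^{z,x}=h^{z,x}$ for all $x,z\in{}^IW$.
The second inequality is therefore a case of the first.
\end{proof}

\end{document}
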